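# Moduli Spaces of Target Space Dual (0,2) Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract:** For (0,2) monad models which are target space dual across a determinantal conifold transition, the equality of the total numbers of moduli is proven under a vanishing condition satisfied by all complete intersections in projective space. The two models are shown to belong to one smooth Kuranishi family, in which the dual models form a divisor.

## 1 Introduction

A perturbative $N=1$ heterotic vacuum at large radius is specified by a Calabi-Yau threefold $X$ and a holomorphic bundle $V$, and different pairs $(X,V)$ may describe the same physics. In [1] it was noticed that two (0,2) linear sigma models can share their Landau-Ginzburg phase. In [2], reviewed in [3], the number

$$D(X,V)=h^{1,1}(X)+h^{2,1}(X)+h^1(X,\mathrm{End}\,V)\tag{1}$$

was computed for several such pairs. The result $1+101+224=2+86+238$ for the quintic and its partner supported the conjecture that the two moduli spaces are isomorphic. The threefolds were seen to be related by a conifold transition, whose role was left open.

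Thousands of further pairs were compared by computer in [4], and models with non-trivial potentials in [5]. In [6] the duality was related to five-branes passing through the conifold. The moduli of the five-brane theories were matched for classes of transitions, whereas for smooth bundles the evidence still came from examples. More recently, a partial map between the first order deformations, involving the Kähler moduli, was proposed in [7] and tested on Yukawa couplings in examples. We know of no general proof that (1) agrees, and of no theorem relating the moduli spaces beyond first order.

Here we prove the following for a transition with $\delta$ nodes.

1. The dual bundle is pulled back from the nodal threefold, and its monad is built from an explicit degeneration of the line bundles of the original monad.
2. The three terms of (1) change by $1$, $1-\delta$ and $\delta-2$, so that $D$ is preserved.
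3. The nodal pair has a smooth deformation space. The deformations of the dual model form a smooth divisor in it, and the complement consists of original models.
4. The numbers of generations and antigenerations agree. For positive monads of Landau-Ginzburg type on complete intersections in projective space, so do the classical Yukawa couplings of the generations.

The last three results use a vanishing condition (H) on ambient line bundles. They also use consequences of stability and the surjectivity assumption made in [4]. Carrying a bundle through a conifold was called a transgression in [8], and dual pairs were regarded as examples in [4]. The new ingredient is the family which achieves this.

All proofs concern the classical geometry. Slope stability, the isomorphism of the conformal field theories and dualities which do not introduce a new $U(1)$ are not treated.

## 2 Dual monads and the nodal threefold

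Let $A$ be a smooth complex projective fourfold with nef and big anticanonical class $S=-K_A$. For a complete intersection Calabi-Yau, $A$ is cut out by the equations which take no part in the duality. Let $U,N,M$ be sums of line bundles on $A$, with $n=\mathrm{rk}\,U\ge2$. An *original model* is a smooth $X\in|S|$ together with the cohomology bundle $V$ of a monad on $X$,

$$\mathcal O^r\xrightarrow{\ e\ }U\oplus N\xrightarrow{\ F\ }M.\tag{2}$$

Thus $Fe=0$, the map $e$ is injective on fibres and $F$ is surjective. The number $r\geq0$ counts fermionic gauge symmetries.

To define a dual, choose a sum $W$ of $n$ line bundles with $\det W=(\det U)(S)$ and a map $\mu:U\to W$. Put $\Delta=\det\mu$ and $X_0=\{\Delta=0\}$. We assume that $X_0$ is smooth outside a set $\Sigma$ of $\delta>0$ points, near each of which there are frames and coordinates with

$$\mu=\mathbf 1_{n-2}\oplus\begin{pmatrix}z_1&z_2\\z_3&z_4\end{pmatrix}.\tag{3}$$

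Let $y:W\to\xi$ be the tautological quotient line bundle on $\mathbb P(W)$. Then $\tilde X=\{y\mu=0\}$ is a projective small resolution $\pi:\tilde X\to X_0$, and $R\pi_*\mathcal O=\mathcal O$.

Choose also $G\in H^0(A,\mathcal O(S))$ without zeros on $\Sigma$. A *dual model* is $\tilde X$ together with the cohomology bundle $\tilde V$ of a monad

$$\mathcal O^r\longrightarrow W\oplus\xi(-S)\oplus N\longrightarrow\xi\oplus M,\tag{4}$$

whose component into $\xi$ is $(w,\eta,\nu)\mapsto y(w)-G\eta$. The other components are arbitrary.

The anomaly conditions are inherited. In K-theory the gauge bundle changes by $W-U+\xi(-S)-\xi$, and the tangent bundle by $(W^*-U^*)\otimes\xi-\mathcal O+\mathcal O(S)$. Both classes have $c_1=0$ and $\mathrm{ch}_2=\mathrm{ch}_2W-\mathrm{ch}_2U-S\xi+S^2/2$.

The duality of [2,4] with one new $U(1)$ is the case $n=2$, $W=M_1\oplus Q$, where $M_1$ is a summand of $M$ and $W\to M_1$ is the projection. The two copies of $M_1$ in (4) then cancel. The first row $(F_1,F_2)$ of $\mu$ has moved from the monad into the equations of the threefold, and $G$ has moved into the monad. Generic polynomial data of that linear sigma model take the form (4) after a redefinition of the new coordinate and of the Fermi field belonging to $Q$.

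To connect (2) and (4), consider the pencil $X_\epsilon=\{f_\epsilon=0\}$ with $f_\epsilon=\Delta+\epsilon G$. It is smooth for small $\epsilon\neq0$. With $\mu^\sharp:W(-S)\to U$ the adjugate of $\mu$, define

$$\Phi=\begin{pmatrix}\mu^\sharp&-G\\ \epsilon&\mu\end{pmatrix}:(W\oplus U)(-S)\to U\oplus W(-S),\qquad
\Psi=\begin{pmatrix}\mu&G\\-\epsilon&\mu^\sharp\end{pmatrix}:U\oplus W(-S)\to W\oplus U.$$

Both products of these matrices equal $f_\epsilon$. This is the standard tensor product of the matrix factorisations $(\mu,\mu^\sharp)$ and $(\epsilon,G)$, see [9]. Define a sheaf $B_\epsilon$ on $X_\epsilon$ by the exact sequence

$$0\to(W\oplus U)(-S)\xrightarrow{\ \Phi\ }U\oplus W(-S)\to B_\epsilon\to0\tag{5}$$

on $A$, and let $\iota:U\to B_\epsilon$ be induced by the first summand.

**Theorem 1.** *The $B_\epsilon$ form a vector bundle of rank $n$ on the total space of the family $X_\epsilon$, $\epsilon\in\mathbb C$. For $\epsilon\ne0$ the map $\iota$ is an isomorphism, whereas*

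$$\pi^*B_0\cong\tilde B:=\ker\big((y,-G):W\oplus\xi(-S)\to\xi\big).\tag{6}$$

*Proof.* Three open sets cover the total space.

- Where $\epsilon\ne0$, eliminating the block $\epsilon$ of $\Phi$ leaves the cokernel $U/f_\epsilon$.
- Where $G\neq0$, eliminating the block $G$ leaves $W(-S)/f_\epsilon$. In this description $\iota=\mu/G$.
- Outside $\Sigma$ one has locally $\mu=\mathrm{diag}(1,\dots,1,\Delta)$. Then $\Phi$ splits into $n$ blocks of size two, each with one unit entry and determinant $f_\epsilon$.

This proves local freeness and the claim for $\epsilon\neq0$.

At $\epsilon=0$, map $U\oplus W(-S)$ to $\tilde B$ by $(u,w)\mapsto(\mu u+Gw,\,y(w))$. Since $y\mu=0$ and $\Delta=0$ on $\tilde X$, this kills the image of $\Phi$. It is surjective where $G\ne0$, because there $\tilde B\cong W$. It is also surjective outside $\pi^{-1}\Sigma$, because there $\ker y=\mathrm{im}\,\mu$. Both bundles have rank $n$, which proves (6). ∎

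The monad (4) is quasi-isomorphic to its subcomplex $\mathcal O^r\to\tilde B\oplus N\to M$. All its terms come from $X_0$, and since $\pi_*\mathcal O=\mathcal O$, so do its maps. Hence $\tilde V=\pi^*V_0$ for a bundle $V_0$ on $X_0$, and the cohomology of any tensor bundle of $\tilde V$ can be computed on $X_0$.

All models are now of the single form

$$C:\qquad\mathcal O^r\xrightarrow{\ e\ }E=B\oplus N\xrightarrow{\ F\ }M\tag{7}$$

on a threefold $Y$, where $(Y,B)$ is $(X,U)$, $(X_\epsilon,B_\epsilon)$ or $(\tilde X,\tilde B)$.

## 3 Counting the moduli

Call a bundle on $A$ *clean* if its $H^1$, $H^2$ and $H^3$ vanish. Except in the last example we assume:

**(H)** *$L'\otimes L^{-1}$ is clean whenever $L,L'$ are among $\mathcal O$ and the summands of $U,W,N,M$.*

This is automatic if $A$ is a complete intersection in projective space. By Serre duality the bundles $L'\otimes L^{-1}(-S)$ are clean as well. All $\mathcal O(kS)$ are clean by Kawamata-Viehweg vanishing.

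If a sheaf $\mathcal F$ on a hypersurface has a resolution $0\to P_1\to P_0\to\mathcal F\to0$ by clean bundles, the long exact sequence gives

$$h^1(\mathcal F)=h^2(\mathcal F)=0,\qquad h^0(\mathcal F)=h^0(P_0)-h^0(P_1),\qquad h^3(\mathcal F)=h^4(P_1)-h^4(P_0).\tag{8}$$

This applies to $L'\otimes L^{-1}|_Y$, and by (5) to $B_\epsilon\otimes L^{-1}$. It also applies to $B_\epsilon^*\otimes L$. Indeed, $\Psi$ identifies $B_\epsilon$ with the subbundle $\ker\Phi(S)$ of $(W\oplus U)|_{X_\epsilon}$, and transposing gives

$$0\to U^*(-S)\oplus W^*\to W^*\oplus U^*\to B_\epsilon^*\to0.$$

Therefore all these sheaves have $h^1=h^2=0$, and their $h^0$ and $h^3$ are the same for original and dual models.

We call a model *admissible* if its bundle is simple, $h^0(\mathrm{End}\,V)=1$, and if the linearisation of $Fe=0$,

$$\varphi:\mathrm{Hom}(\mathcal O^r,E)\oplus\mathrm{Hom}(E,M)\to\mathrm{Hom}(\mathcal O^r,M),\qquad(e',F')\mapsto Fe'+F'e,$$

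is surjective. Stable bundles are simple, and the second condition is empty for $r=0$.

**Theorem 2.** *For any admissible original model and any admissible dual model,*

$$h^{1,1}(\tilde X)=h^{1,1}(X)+1,\qquad h^{2,1}(\tilde X)=h^{2,1}(X)+1-\delta,\qquad h^1(\mathrm{End}\,\tilde V)=h^1(\mathrm{End}\,V)+\delta-2.$$

*In particular $D(\tilde X,\tilde V)=D(X,V)$.*

*Proof.* We treat the Hodge numbers first, then reduce the bundle moduli to those of $B$, and finally count the latter.

*The Hodge numbers.* By (3), the $(n-1)$-minors of $\mu$ define the reduced scheme $\Sigma$, of codimension four. In this situation the Gulliksen-Negård complex [10] is exact:

$$0\to\mathcal O(-S)\to W^*\otimes U\to\mathrm{End}_0U\oplus\mathrm{End}_0W\to U^*\otimes W\to\mathcal I_\Sigma(S)\to0.\tag{9}$$

Here $\mathrm{End}_0$ denotes the traceless part. For $n=2$ this is the Koszul complex of the entries of $\mu$. All bundles in (9) are clean, so $H^1(\mathcal I_\Sigma(S))$ injects into $H^4(\mathcal O(-S))=\mathbb C$. Thus the values on $\Sigma$ of the sections of $\mathcal O(S)$ fill a subspace of $\mathbb C^\delta$ of dimension at least $\delta-1$.

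We use the following facts from [11]. Suppose that the exceptional curves span a subspace of dimension $k$ in $H_2(\tilde X,\mathbb C)$. The map from first order deformations of $X_0$ to the space $\mathbb C^\delta$ of first order deformations of its nodes has kernel $H^1(\tilde X,T_{\tilde X})$ and rank $\delta-k$. A smoothing has $h^{1,1}=h^{1,1}(\tilde X)-k$ and $h^{2,1}=h^{2,1}(\tilde X)+\delta-k$.

We have just shown $k\le1$, and $k\ge1$ since $\tilde X$ is projective. All smooth members of $|S|$ have the same Hodge numbers, so the first two formulas follow.

*Reduction to $B$.* The bundle $\mathrm{End}\,V$ is the only cohomology sheaf of the complex $\mathcal H^\bullet=C^*\otimes C$, which lies in degrees $-2,\dots,2$. Consider the spectral sequence $E_1^{p,q}=H^q(Y,\mathcal H^p)$. By (8) the rows $q=1,2$ vanish, except for $E_1^{0,q}=H^q(\mathrm{End}\,B)$. Surjectivity of $\varphi$ means $E_2^{2,0}=0$, and Serre duality then gives $E_2^{-2,3}=0$.

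Consequently no higher differential affects total degree at most one, and $E_2^{p,0}=0$ for $p<0$. One obtains $H^0(\mathrm{End}\,V)=E_2^{0,0}$ and $h^1(\mathrm{End}\,V)=\dim E_2^{1,0}+h^1(\mathrm{End}\,B)$. The Euler characteristic of the row $q=0$ now yields

$$h^1(\mathrm{End}\,V)-h^0(\mathrm{End}\,V)=\kappa+h^1(\mathrm{End}\,B)-h^0(\mathrm{End}\,B).\tag{10}$$

The constant $\kappa$ is a signed sum of the $h^0$ of the summands of $\mathcal H^\bullet$ other than $\mathrm{End}\,B$. It is therefore the same for both models. Since $H^1(X,\mathrm{End}\,U)=0$, it remains to prove

$$h^1(\mathrm{End}\,\tilde B)-h^0(\mathrm{End}\,\tilde B)=\delta-2-h^0(X,\mathrm{End}\,U).\tag{11}$$

*The moduli of $\tilde B$.* Twist the Koszul resolution $\Lambda^\bullet(U\otimes\xi^{-1})$ of $\mathcal O_{\tilde X}$ by $\xi^{\pm1}$ and push it forward from $\mathbb P(W)$ to $A$. This shows that $R^1\pi_*\xi^{\pm1}=0$ and gives

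$$0\to U\to W\to\pi_*\xi\to0,\qquad0\to W^*(-S)\to U^*(-S)\to\pi_*\xi^{-1}\to0.$$

The endomorphism complex of $W\oplus\xi(-S)\to\xi$ is quasi-isomorphic to $\mathrm{End}\,\tilde B$. Its summands and the clean resolutions of their direct images are listed in Table 1.

| degree | summand on $\tilde X$ | $P_1$ | $P_0$ |
|---|---|---|---|
| $-1$ | $W\otimes\xi^{-1}$ | $\mathrm{End}\,W(-S)$ | $U^*\otimes W(-S)$ |
| $-1$ | $\mathcal O(-S)$ | $\mathcal O(-2S)$ | $\mathcal O(-S)$ |
| $0$ | $\mathcal O^2$ | $\mathcal O(-S)^2$ | $\mathcal O^2$ |
| $0$ | $\mathrm{End}\,W$ | $\mathrm{End}\,W(-S)$ | $\mathrm{End}\,W$ |
| $0$ | $W^*\otimes\xi(-S)$ | $W^*\otimes U(-S)$ | $\mathrm{End}\,W(-S)$ |
| $0$ | $W\otimes\xi^{-1}(S)$ | $\mathrm{End}\,W$ | $U^*\otimes W$ |
| $1$ | $W^*\otimes\xi$ | $W^*\otimes U$ | $\mathrm{End}\,W$ |
| $1$ | $\mathcal O(S)$ | $\mathcal O$ | $\mathcal O(S)$ |

**Table 1:** *Terms of the complex computing* $\mathrm{End}\,\tilde B$

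By (8) these summands have only $H^0$ and $H^3$. The complex of global sections therefore computes $H^i(\mathrm{End}\,\tilde B)$ for $i\le1$. In particular, all of $H^1(\mathrm{End}\,\tilde B)$ comes from varying the map $(y,-G)$.

On $A$ put

$$\sigma=h^0(\mathcal O(S)),\quad a=h^0(U^*\otimes W)+h^0(W^*\otimes U),\quad b_U=h^0(\mathrm{End}\,U),\quad b_W=h^0(\mathrm{End}\,W).$$

A prime denotes the same number after twisting by $-S$. Table 1 gives

$$h^1(\mathrm{End}\,\tilde B)-h^0(\mathrm{End}\,\tilde B)=\sigma-3-a+a'+b_W-b_W'.\tag{12}$$

Twist (9) by $-S$. The result stays exact on global sections, because its bundles are clean. As $H^0(\mathcal I_\Sigma)=0$, this gives $a'=b_U'+b_W'$.

A clean bundle $P$ has $\chi(P)=h^0(P)+h^0(P^*(-S))$. The Euler characteristic of (9) itself therefore gives

$$\delta=\sigma-1-(a+a')+(b_U+b_U')+(b_W+b_W')=\sigma-1-a+b_U+b_W.$$

Hence (12) equals $\delta-2-(b_U-b_U')$, which is (11). ∎

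## 4 The common moduli space

So far only first order deformations have been counted. We now show that they are unobstructed, and that the equality has a geometric reason.

Our threefolds have $H^1(\mathcal O)=H^2(\mathcal O)=0$. Line bundles therefore extend uniquely to small deformations, and we keep their names. In particular a polarisation extends. The pairs and monads below thus have algebraic Kuranishi families, which remain versal at nearby points [12]. We write $\mathrm{Def}$ for the base germ. Recall that a germ is smooth if some map to it from a smooth germ is surjective on Zariski tangent spaces.

**Theorem 3.** *Let $(\tilde X,\tilde V)$ be admissible and put $d=h^{2,1}(\tilde X)+h^1(\mathrm{End}\,\tilde V)+1$. Then $\mathrm{Def}(X_0,V_0)$ is smooth of dimension $d$. It carries a function $c$, with $c(0)=0$ and nonzero differential, such that:*

- *the divisor $c=0$ is isomorphic to $\mathrm{Def}(\tilde X,\tilde V)$ by blowing down;*
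- *every fibre with $c\ne0$ is a smooth Calabi-Yau threefold with a monad of the form (2);*
- *near each of the $\delta$ nodes the family is $z_1z_4-z_2z_3=c$.*

*Moreover, $\mathrm{Def}(X,V)$ is smooth of dimension $d$ for every admissible original model.*

*Proof.* There are four steps.

*Deformations remain monads.* Let $(Y,V)$ be any admissible model (7). The chain endomorphisms of $C$ which act as zero on $V$ form the sheaf $\mathcal N=\mathcal H^{-1}/\mathcal H^{-2}$. We have $H^2(\mathcal H^{-1})=0$. The map $H^3(\mathcal H^{-2})\to H^3(\mathcal H^{-1})$ is dual to $\varphi$ and hence injective. Thus $H^2(\mathcal N)=0$.

A monad is locally split. Along a small extension of Artin bases, lifts of $C$ inducing a prescribed lift of $(Y,V)$ therefore exist locally. They are locally isomorphic and have automorphism sheaf $\mathcal N$, so the obstruction to gluing them lies in $H^2(\mathcal N)=0$. It follows that $\mathrm{Def}(Y,C)\to\mathrm{Def}(Y,V)$ is smooth and has a section.

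The outer terms of $C$ are rigid by (8). The inclusion $N\to E$ and the projection $E\to N$ extend, because the corresponding $H^1$ vanish. Hence every deformation of $(Y,V)$ is again of the form (7), with a deformation of $B$.

Conversely, fix a deformation of $(Y,B)$. By (8) the pairs $(e,F)$ form a vector bundle over its base, and so does $\mathrm{Hom}(\mathcal O^r,M)$. Since $\varphi$ is surjective, the equation $Fe=0$ defines a space which is smooth over that base near the given monad. In particular the monad extends.

*The smooth threefolds.* The spaces $\mathrm{Def}(X)$ and $\mathrm{Def}(\tilde X)$ are smooth [13]. The bundle $U$ extends over $\mathrm{Def}(X)$ and is rigid. By Table 1, the maps $W\oplus\xi(-S)\to\xi$ form a vector bundle over $\mathrm{Def}(\tilde X)$, and their variations exhaust $H^1(\mathrm{End}\,\tilde B)$.

In both cases we have a family with smooth base containing all first order deformations of $(Y,B)$. By the first step the same holds for $(Y,V)$, and every deformation of $Y$ occurs. Since $H^0(T_Y)=0$, the space $\mathrm{Def}(Y,V)$ is smooth of dimension $h^{2,1}(Y)+h^1(\mathrm{End}\,V)$. This is $d-1$ for the dual model and, by Theorem 2, $d$ for an admissible original model.

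*The function $c$.* Let $\mathcal T=\mathrm{Def}(X_0,V_0)$, with family $\mathcal Y\to\mathcal T$. Let $\mathcal B$ be the deformation of $B_0$ provided by the first step. Since $H^1(U^*\otimes B_0)=0$, the map $\iota$ extends to $\iota:U\to\mathcal B$. By (6) we have $\det B_0\cong\det U$, and therefore $\det\mathcal B\cong\det U$. Thus

$$c=\det\iota\tag{13}$$

is a function on $\mathcal Y$, and hence on $\mathcal T$.

Near a node $p$, embed $\mathcal Y$ as a hypersurface in $(A,p)\times\mathcal T$ and choose frames compatible with (13). On the central fibre $\iota=\mu/G$, so $c(0)=0$. We can extend the matrix $\iota$ off $\mathcal Y$ in such a way that over $0\in\mathcal T$ it equals $\mu$ up to invertible factors.

The function $\det\iota-c$ vanishes on $\mathcal Y$ and restricts to a unit times $\Delta$ over $0$. It is therefore a local equation of $\mathcal Y$. Eliminate the invertible block of size $n-2$ from $\iota$ and absorb its determinant into one row. By (3) the four remaining entries are coordinates relative to $\mathcal T$, and the equation becomes $z_1z_4-z_2z_3=c$.

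So the same function smooths all the nodes. Where $c\ne0$ the fibre is smooth and $\iota$ is an isomorphism, which turns (7) into (2).

*Smoothness of $\mathcal T$.* By the last step, the tangent space of $\mathcal T$ maps to $\mathbb C^\delta$ with rank at most one. By the facts quoted from [11], the kernel has dimension at most $h^{2,1}(\tilde X)+h^1(\mathrm{End}\,V_0)$. The tangent space thus has dimension at most $d$.

On the other hand, the first step extends the monad along the family $(X_\epsilon,B_\epsilon)$ of Theorem 1. This defines an arc in $\mathcal T$, on which $c$ vanishes exactly to first order because $G(p)\ne0$. Admissibility is an open condition, so for small $\epsilon\ne0$ the fibres are admissible original models. Their Kuranishi spaces have dimension $d$, and openness of versality gives $\dim\mathcal T\ge d$. Hence $\mathcal T$ is smooth of dimension $d$, and $c=0$ is a smooth divisor.

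Since $R\pi_*\mathcal O=\mathcal O$, deformations of $(\tilde X,\tilde V)$ blow down to deformations of $(X_0,V_0)$, in which the nodes persist. The resulting map $\mathrm{Def}(\tilde X,\tilde V)\to\{c=0\}$ is injective on tangent spaces, as it is so on $H^1(T_{\tilde X})$ and on $H^1(\mathrm{End}\,\tilde V)$. Both germs are smooth of dimension $d-1$, so it is an isomorphism. ∎

Near the transition, the complex structure and bundle moduli of the original model are thus those of the dual model together with the single coordinate $c$. The dual model has one more Kähler modulus in its place. The bundle is essential here: $X_0$ alone has $\delta-1$ smoothing directions, and $V_0$ obstructs all but one of them.

## 5 Charged matter and examples

The Yukawa couplings of monads are known to be described by quotients of polynomial rings [14]. The form (7) allows one to use the same ring on both sides.

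Let $A$ be a complete intersection in projective space, with coordinate ring $R$. Take $n=2$, $M=\mathcal O(m)$ and $W=M\oplus Q$. Let the summands of $U$ and $N$ have positive degree, and let $c_1(V)=0$. We speak of an *exchanged pair* if the two models use the same polynomials, in the following sense:

- $X=\{G=0\}$ and $F=(F_1,F_2,F_N)$, where $(F_1,F_2)$ is the first row of $\mu$;
- the map to $M$ in (4) is the projection on $W$, zero on $\xi(-S)$ and $F_N$ on $N$.

**Theorem 4.** *(a) Under (H), the numbers $h^1-h^0$ and $h^2-h^3$ agree for $V$ and $\tilde V$. In particular, stable models with $c_1=0$ and rank at least two have the same numbers of generations and of antigenerations.*

*(b) For an exchanged pair, the bigraded algebra $\bigoplus_{p,q\ge1}H^q(\Lambda^pK)$, with $K=\ker(E\to M)$, is the same on both sides.*

*Proof.* (a) The terms of (7) have only $H^0$ and $H^3$, of equal dimensions on both sides. Up to sign, the two numbers are the Euler characteristics of these two rows.

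(b) Let $Y$ be $X$ or $X_0$. There is a resolution compatible with products,

$$0\to\Lambda^pK\to\Lambda^pE\to\Lambda^{p-1}E\otimes M\to\dots\to M^{\otimes p}\to0.$$

For $p\ge1$ its terms are sums of $\mathcal O(k)$ with $k>0$ and of $B(k)$ with $k\ge0$. These have no higher cohomology, since (8) applies to all twists and gives $h^3(B_0(k))=h^3(X,U(k))=0$. For $q\geq1$, the space $H^q(\Lambda^pK)$ is therefore the degree $pm$ part of the $(p-q)$-th homology of the Koszul algebra

$$\bigoplus_kH^0\big(Y,\Lambda^\bullet(E\otimes M^{-1})(k)\big).\tag{14}$$

On either threefold, the zero scheme of $B\to M$ is $\{F_1=F_2=G=0\}$. This is a curve. Indeed, every component of $\{F_1=F_2=0\}\subset A$ meets the zero set of the second row of $\mu$, and does so inside the finite set $\Sigma$. The component is therefore a surface on which $G$ does not vanish identically.

It follows that $0\to\Lambda^2B\otimes M^{-2}\to B\otimes M^{-1}\to\mathcal O_Y$ is exact, and it remains so on twisted global sections. The cokernel on sections is $\bar R=R/(F_1,F_2,G)$. For $X$ this is clear. For $X_0$ it holds because all sections of $B_0(k)$ lift through (5), and $\Delta\in(F_1,F_2)$.

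Hence on both sides (14) is quasi-isomorphic, as a differential graded algebra, to the Koszul algebra of $F_N$ over $\bar R$. ∎

For $r=0$ one has $K=V$ and $H^1(V^*)=0$. Part (b) then identifies all charged fields and all their classical cubic couplings, for the gauge groups $E_6$, $SO(10)$ and $SU(5)$.

For $r=1$ and rank three one has $H^1(K)=H^1(V)$ and an exact sequence $0\to\Lambda^2V\to\Lambda^3K\to\Lambda^3V\to0$. If $H^0(V)=0$, then $H^3(\Lambda^2V)=0$ and so $H^3(\Lambda^3K)=H^3(\Lambda^3V)$. In this case the $\mathbf{27}^3$ couplings agree up to one overall factor.

**The quintic.** Consider the pair of [2,3], which consists of the quintic with a deformation of its tangent bundle and the resolution of

$$\mathbb P_{1,1,1,1,1,3}[4,4]\leftarrow V_{1,1,1,2}[5].$$

Here $A=\mathbb P^4$, $r=1$, $U=\mathcal O(1)^2$, $N=\mathcal O(1)^3$, $M=\mathcal O(5)$ and $W=\mathcal O(5)\oplus\mathcal O(2)$. Take generic quartics $F_1,\dots,F_5$ and generic linear forms $l_1,l_2$, and set

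$$G=\sum_ax_aF_a,\qquad\mu=\begin{pmatrix}F_1&F_2\\l_1&l_2\end{pmatrix},\qquad\delta=16.$$

The original model has $e=(x_1,\dots,x_5)$, so $\varphi$ is surjective. Its bundle is a generic deformation of the stable tangent bundle. It is therefore simple and has no sections.

For the dual model take $e=(s,x_3,x_4,x_5)$, where $s\in H^0(B_0)$ is the class of $((x_1,x_2),(-1,0))$ in (5). Then $Fe=0$. The second row of $\Psi$ defines a map $B_0\to U$ sending $s$ to $(-l_2,l_1)$. As $l_1,l_2,x_3,x_4,x_5$ are linearly independent, $e$ has no zeros and $\varphi$ is surjective.

Simplicity of $\tilde V$, which was assumed in [2], can be checked directly. By Section 3 every endomorphism comes from a chain map of (7). Subtracting a scalar, we may suppose that it vanishes on $M$. It then consists of a map $\psi:E\to K$ and a constant $\lambda$ with $\psi e=\lambda e$.

The space $H^0(E(-1))$ has dimension five and maps onto the span of the $F_a$, so $H^0(K(-1))=0$. Thus $\psi$ kills $N$ and $\iota(U)$, and on $\tilde X$ it factors through the quotient $\xi(-S)$ of $\tilde B$. The image of $s$ in this line bundle is nonzero and vanishes on a non-empty divisor. Since $e$ has no zeros, this forces $\lambda=0$ and then $\psi=0$.

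Both models are therefore admissible. Theorem 2 turns $(1,101,224)$ into $(2,86,238)$. By Theorem 3, the 324 complex structure and bundle moduli of the dual are unobstructed and form a smooth divisor in the 325-dimensional space of deformations of the nodal quintic with its bundle. Theorem 4 gives $h^1(\tilde V)=101$, hence $h^0(\tilde V)=0$, and the equality of the $\mathbf{27}^3$ couplings.

**The condition (H).** It is not restricted to one Kähler parameter. For the tangent monad of the tetraquadric, the Künneth formula verifies it for $U=\mathcal O(1,0,0,0)\oplus\mathcal O(0,1,0,0)$ and $W=\mathcal O(2,2,2,2)\oplus\mathcal O(1,1,0,0)$.

However, the spectra need not agree without it. On $A=\mathbb P^2\times\mathbb P^2$ take $r=0$ and

$$U=\mathcal O(1,0)^2,\qquad N=\mathcal O(1,1)\oplus\mathcal O(0,1)\oplus\mathcal O(2,1)\oplus\mathcal O(0,2),$$

$$M=\mathcal O(2,3)\oplus\mathcal O(3,2),\qquad W=\mathcal O(2,3)\oplus\mathcal O(3,0).$$

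These data satisfy the linear and quadratic anomaly conditions. A generic $\mu$ has $\delta=36$ nodes. Generic maps define monads on both sides, since $B\to\mathcal O(2,3)$ is surjective off a curve and $N^*\otimes M$ is globally generated.

None of $U,N,M$ has higher cohomology on a member of $|S|$. Hence $H^i(V)=0$ and $H^i(\tilde V)=H^i(B_0)$ for $i=2,3$. Each of the two bundles in (5) has as its only higher cohomology $H^2(\mathcal O(0,-3))=\mathbb C$, and $\Phi$ acts on it by $\epsilon$. Therefore $h^3(\tilde V)=0$ and $h^2(\tilde V)=1$. The dual model has an antigeneration which the original lacks, and which disappears for $\epsilon\neq0$.

This shows that (H) cannot be dropped from Theorem 4(a). We have not checked stability for this pair, so we do not claim it as a counterexample to the physical duality.

It remains to identify $c$ with the new Kähler parameter $q$ in the quantum theory. There is a suggestive coincidence. For a monad, the Pfaffian of a world sheet instanton is the determinant of the monad map on sections twisted by $\mathcal O(-1)$ [15]. On the exceptional curve over a node $p$, only $\xi(-S)\to\xi$ contributes, so the amplitude is proportional to $qG(p)$. In the pencil $X_\epsilon$ the same node is smoothed by $\epsilon G(p)$. We therefore expect $c$ to be proportional to $q$ at leading order, but we have not proven this. The instanton corrected couplings of the antigenerations would provide a test.

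## References

[1] J. Distler and S. Kachru, *Duality of (0,2) string vacua*, hep-th/9501111; T.-M. Chiang, J. Distler and B. R. Greene, *Some features of (0,2) moduli space*, hep-th/9702030.

[2] R. Blumenhagen, *Target space duality for (0,2) compactifications*, hep-th/9707198; *(0,2) target space duality, CICYs and reflexive sheaves*, hep-th/9710021.

[3] R. Blumenhagen, *Issues of heterotic (0,2) compactifications*, hep-th/9901005.

[4] R. Blumenhagen and T. Rahn, *Landscape study of target space duality of (0,2) heterotic string models*, arXiv:1106.4998.

[5] L. B. Anderson and H. Feng, *New evidence for (0,2) target space duality*, arXiv:1607.04628.

[6] L. B. Anderson, C. R. Brodie and J. Gray, *Branes and bundles through conifold transitions and dualities in heterotic string theory*, arXiv:2211.05804.

[7] L. B. Anderson, J. Gray, S. A. Patil and C. Scanlon, *Mapping moduli across heterotic conifolds*, arXiv:2512.18124.

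[8] P. Candelas, X. de la Ossa, Y.-H. He and B. Szendrői, *Triadophilia: a special corner in the landscape*, arXiv:0706.3134.

[9] D. Eisenbud, Trans. Amer. Math. Soc. 260 (1980) 35; H. Knörrer, Invent. Math. 88 (1987) 153; A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000) 39.

[10] T. H. Gulliksen and O. G. Negård, *Un complexe résolvant pour certains idéaux déterminantiels*, C. R. Acad. Sci. Paris 274 (1972) A16.

[11] R. Friedman, *Simultaneous resolution of threefold double points*, Math. Ann. 274 (1986) 671; C. H. Clemens, *Double solids*, Adv. Math. 47 (1983) 107.

[12] M. Artin, *Versal deformations and algebraic stacks*, Invent. Math. 27 (1974) 165.

[13] G. Tian, in *Mathematical Aspects of String Theory*, World Scientific (1987) 629; A. N. Todorov, Commun. Math. Phys. 126 (1989) 325.

[14] L. B. Anderson, J. Gray, D. Grayson, Y.-H. He and A. Lukas, *Yukawa couplings in heterotic compactification*, arXiv:0904.2186.

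[15] C. Beasley and E. Witten, *Residues and world-sheet instantons*, hep-th/0304115.
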